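\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,tcolorbox}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\tcbset{arc=0mm,colframe=white,colback=black!7!white}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\jj}{\mathbf j}
\newcommand{\CC}{\mathbf C}
\newcommand{\DD}{\mathbf D}
\newcommand{\PP}{\mathbf P}
\newcommand{\I}{\mathbf I}
\newcommand{\Jh}{\hat{\mathbf J}}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
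\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\io}{\int_\Omega}
\newcommand{\rd}{\rho_\delta}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}

\title{Global existence of weak solutions to viscoelastic phase separation:\\ Degenerate case with an arbitrary bulk modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct global weak solutions to a model of viscoelastic phase separation with a singular potential and two degenerate mobilities $n$ and $m=n^2$. The theorem of Brunk and Luk\'a\v cov\'a-Medvid'ov\'a for this model requires the bulk modulus and its derivative to vanish in the pure phases at least as fast as $n$. In two dimensions we remove this hypothesis for every order $\beta\ge1$ of degeneracy of $n$, and we weaken the condition on the initial data. For $\beta<3/2$, which includes the physical choice $n=\phi(1-\phi)$, we obtain solutions for all data of finite energy in two and three dimensions. The threshold $3/2$ is optimal in the regularity class considered. The proof uses an entropy that depends on both the volume fraction and the bulk stress.
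\end{abstract}

\section{Introduction}
When a polymer solution demixes, its two components move on very different time scales. Tanaka \cite{Tan} called this process \emph{viscoelastic phase separation}, and Zhou, Zhang and E \cite{ZZE} proposed a model for it in which the free energy decreases. A Cahn-Hilliard equation for the polymer volume fraction $\phi$ is coupled to a viscoelastic fluid and, by cross-diffusion, to a scalar bulk stress $q$. The coupling involves two mobilities $n(\phi)$ and $m(\phi)=n(\phi)^2$ and a bulk modulus $A(\phi)$. Usually $n=\phi(1-\phi)$, and $A$ is a smoothed step function which is not zero in the pure phases $\phi=0$ and $\phi=1$.

Brunk and Luk\'a\v cov\'a-Medvid'ov\'a analysed a version of this model with stress diffusion in two dimensions, first for positive mobilities \cite{BL1} and then for degenerate ones \cite{BL2}. The second paper extends the entropy method of \cite{ADG,Boy,EG}. For $m=n^2$ its main result, \cite[Theorem 4.1]{BL2}, gives a global weak solution provided that
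\begin{equation}\label{old}
|A|+|A'|\le Cn\quad\text{on }[0,1],\qquad \io G(\phi_0)<\infty,\quad\text{where } G''=\frac1m .
\end{equation}
The first condition excludes every nonzero constant $A$, as well as the modulus used in the simulations of \cite{BL2}. The second excludes initial data which contain a pure phase. Brunk \cite{Br} treated three dimensions, including degenerate mobilities, for the system without the conformation tensor. Gradient flow methods were applied by Gau and Hopf \cite{GH} for constant mobility, and by Gau, Hopf and Liero \cite{GHL} for concave degenerate mobilities. These two works need no stress diffusion, but they concern a different system, without flow, in which one mobility multiplies both $\na\mu$ and $\na(Aq)$. We know of no existence result for the degenerate system with $m=n^2$ and $A(0)\ne0$.

Our goal is to prove existence for \emph{every} $A\in C^1([0,1])$. Suppose that $n$ behaves like $\rho^\beta$, where $\rho=\phi(1-\phi)$. The time derivative of $\io G(\phi)$ contains the term $\io n^{-1}\na\phi\cdot\na(Aq)$, and \eqref{old} serves to remove its singularity $\rho^{-\beta}$. We add to a weighted entropy a term that is essentially $N(\phi)q$, with $N$ chosen so that the equation for $q$ cancels the singular multiple of $\na\phi\cdot\na q$. The error has the singularity $\rho^{-1}$ for every $\beta$, and the weight compensates for it. A further term, which contains $A'$, is harmless if $\beta<3/2$. For larger $\beta$ it is critical in two dimensions, and we control it by an estimate with an arbitrarily small loss in the exponent of the weight.

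Several tools come from other problems. Entropies with concave weights were introduced for the thin-film equation in \cite{BBD,BP} and extended to several dimensions by Dal Passo, Garcke and Gr\"un \cite{DGG}. Estimates with loss are known for transport equations, see \cite[Chapter 3]{BCD}. In three dimensions we estimate the conformation tensor through its trace, as in \cite{BLL}.

Sections 2 and 3 describe the model and its weak solutions, and Section 4 states the results. Section 5 solves a regularized problem. The new entropy estimate is derived in Section 6 and applied to level sets in Section 7. We pass to the limit in Section 8. Section 9 completes the proof for strongly degenerate mobilities and shows the optimality of the threshold $3/2$.

\section{Mathematical Model}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain which is convex or of class $C^2$, with outer normal $\nu$, and let $\Omega_T=\Omega\times(0,T)$. The unknown is $U=(\phi,q,\uu,\CC)$, where $\uu$ is the velocity and $\CC$ the symmetric conformation tensor. The system of \cite{BL2} with $m=n^2$ reads as follows.
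\begin{tcolorbox}
\begin{equation}\label{model}
\begin{aligned}
\partial_t\phi+\uu\cdot\na\phi&=\di\big(n(\phi)\ww\big),\\
\partial_tq+\uu\cdot\na q&=-q/\tau(\phi)-A(\phi)\di\ww+\eps_1\Delta q,\\
\partial_t\uu+(\uu\cdot\na)\uu&=\di\big(\eta(\phi)\mathrm D\uu+(\tr\CC)\CC\big)-\na\pi+\mu\na\phi,\qquad\di\uu=0,\\
\partial_t\CC+(\uu\cdot\na)\CC&=(\na\uu)\CC+\CC(\na\uu)^\top+h(\phi)\big((\tr\CC)\I-(\tr\CC)^2\CC\big)+\eps_2\Delta\CC,\\
\ww&=n(\phi)\na\mu-\na\big(A(\phi)q\big),\qquad\mu=-c_0\Delta\phi+F'(\phi).
\end{aligned}
\end{equation}
\end{tcolorbox}
Here $\pi$ is the pressure and $\mathrm D\uu$ the symmetric gradient. We impose $\uu=0$ and $\partial_\nu\phi=0$ on $\partial\Omega$, together with no-flux conditions in the equations for $\phi$, $q$ and $\CC$. The energy is
\[
E(U)=\io\Big(\frac{c_0}2|\na\phi|^2+F(\phi)+\frac12q^2+\frac12|\uu|^2+\frac14|\hat\CC|^2\Big),\qquad
\hat\CC=\begin{cases}\CC,&d=2,\\ \tr\CC,&d=3.\end{cases}
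\]
Let $\mathcal V$ be the space of smooth solenoidal fields with compact support, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. The domain of the Neumann Laplacian is $H^2_\nu=\{v\in H^2(\Omega):\partial_\nu v=0\}$. We put
\[
\rho(s)=s(1-s),\qquad\Theta(s)=\int_0^s\rho,\qquad G''=1/m,\quad G(\tfrac12)=G'(\tfrac12)=0 .
\]
The argument $\phi$ of coefficient functions is often omitted.

\subsection{Assumptions}
\begin{Assumptions}\label{ass}\leavevmode
\begin{itemize}
\item The constants $c_0,\eps_1,\eps_2$ and the functions $\tau,h,\eta\in C([0,1])$ are positive, and $A\in C^1([0,1])$.
\item $m=n^2$, where $n\in C^1([0,1])$ is positive on $(0,1)$ and $n(0)=n(1)=0$.
\item $F=F_1+F_2$, where $F_2\in C^2([0,1])$, $F_1\in C^2(0,1)$ is convex, and $mF_1''$ is bounded.
\item $U_0=(\phi_0,q_0,\uu_0,\CC_0)$ belongs to $X:=H^1(\Omega)\times L^2(\Omega)\times H\times L^2(\Omega;\R^{d\times d}_{\rm sym})$, with $0\le\phi_0\le1$ and $E(U_0)<\infty$. If $d=3$, then $\CC_0$ is positive semidefinite.
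\end{itemize}
\end{Assumptions}
At $0$ and $1$ the function $F_1$ is defined by its limits, which may be $+\infty$. Moving an affine function into $F_2$, we arrange that $F_1(\frac12)=F_1'(\frac12)=0$. The Flory-Huggins potential is admissible. We say that $n$ is \emph{of order} $\beta\ge1$ if, with positive constants $c$ and $C$,
\[
c\rho^\beta\le n\le C\rho^\beta,\qquad|n'|\le C\rho^{\beta-1}\qquad\text{on }(0,1).
\]

We often use that the gradient of a Sobolev function vanishes a.e.\ on each of its level sets. We also use that, for $v\in H^2_\nu$ and every $\sigma>0$,
\begin{equation}\label{gris}
\|D^2v\|^2\le\|\Delta v\|^2+\sigma\|D^2v\|^2+C_\sigma\|\na v\|^2 ,
\end{equation}
where the last two terms can be dropped if $\Omega$ is convex. This follows from \cite[Sections 3.1 and 3.2]{Gri} and the trace inequality. The next identity is a form of the one behind the entropy estimates of \cite{DGG}.

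\begin{Lemma}\label{ibp}
Let $\phi\in H^2_\nu$ with $0\le\phi\le1$, let $\theta\in C^2([0,1])$, and put $g=\theta^2$ and $v=\int_0^\phi\theta$. Then
\[
3\io\Delta\phi\,\di(g\na\phi)=\io\big(2g|D^2\phi|^2+g|\Delta\phi|^2-g''|\na\phi|^4\big)+2\big(\|\Delta v\|^2-\|D^2v\|^2\big).
\]
\end{Lemma}
\begin{proof}
Let $I_1=\io g'|\na\phi|^2\Delta\phi$ and $I_2=\io g'\na\phi\cdot D^2\phi\na\phi$. The divergence theorem for $g'|\na\phi|^2\na\phi$ gives $I_1+2I_2=-\io g''|\na\phi|^4$. Expanding $D^2v=\theta D^2\phi+\theta'\na\phi\otimes\na\phi$ gives
\[
\|\Delta v\|^2-\|D^2v\|^2=\io g\big(|\Delta\phi|^2-|D^2\phi|^2\big)+I_1-I_2 .
\]
Solve for $I_1$ and add $\io g|\Delta\phi|^2$.
\end{proof}

We also need a standard chain rule, cf.\ \cite{Por}.
\begin{Lemma}\label{chain}
Let $v\in L^2(0,T;H^1(\Omega)^k)\cap C_w([0,T];L^2(\Omega)^k)$ take values in a closed convex set $K$. Suppose that $\partial_tv=f_1+f_2$ on test functions in $H^1\cap L^\infty$, with $f_1\in L^2(0,T;(H^1)^*)$ and $f_2\in L^1(\Omega_T)$. If $\Phi\in C^1(K)$ has a bounded Lipschitz gradient, then for all $t$
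\[
\io\Phi(v(t))-\io\Phi(v(0))=\int_0^t\Big(\langle f_1,D\Phi(v)\rangle+\io f_2\cdot D\Phi(v)\Big).
\]
\end{Lemma}
\begin{proof}
Reflect $v$ evenly at $0$ and $T$ and mollify in time. The formula holds for the mollifications $v_j$. Applied to $v_j-v_l$ and the function $\sqrt{1+|\cdot|^2}-1$, and averaged over the initial time, it shows that $v_j$ converges in $C([0,T];L^1)$. Along a subsequence, $D\Phi(v_j)\to D\Phi(v)$ weakly in $L^2(H^1)$ and boundedly a.e. The mollifications of $f_1$ and $f_2$ converge strongly, so we can pass to the limit.
\end{proof}

\section{Weak solution}
Let $Z=\{\phi=0\}\cup\{\phi=1\}$ be the set of pure phases. If $\na\phi\in L^4$ and $\Theta(\phi)\in H^2$, we define
\[
D^2\phi=\rho^{-1}\big(D^2\Theta(\phi)-\rho'\na\phi\otimes\na\phi\big)\ \text{ outside }Z,\qquad D^2\phi=0\ \text{ on }Z,
\]
and $\Delta\phi=\tr D^2\phi$. For $\phi\in H^2$ these are the usual derivatives. Products of $|\na\phi|$ with negative powers of $\rho(\phi)$ are set to zero on $Z$.

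\begin{Definition}\label{def}
A pair $(U,\Jh)$ is a weak solution of \eqref{model} on $[0,T]$ if the following holds.

(i) $U\in C_w([0,T];X)$, $U(0)=U_0$, $0\le\phi\le1$, and
\begin{gather*}
q,\CC\in L^2(0,T;H^1(\Omega)),\qquad\uu\in L^2(0,T;V),\qquad(\tr\CC)\CC\in L^2(\Omega_T),\\
\na\phi\in L^4(\Omega_T),\qquad\Theta(\phi)\in L^2(0,T;H^2_\nu),\qquad\ww:=\Jh-\na(A(\phi)q)\in L^2(\Omega_T).
\end{gather*}
If $d=3$, then $\CC$ is positive semidefinite.

(ii) For all $\psi,\zeta,\DD\in H^1\cap L^\infty$ and $\vv\in\mathcal V$, in the sense of distributions on $(0,T)$,
\begin{equation}\label{weak}
\begin{aligned}
&\td\io\phi\psi+\io(\uu\cdot\na\phi)\psi+\io n\ww\cdot\na\psi=0,\\
&\td\io q\zeta+\io\Big((\uu\cdot\na q)\zeta+\frac{q\zeta}\tau+\eps_1\na q\cdot\na\zeta\Big)=\io\ww\cdot\na\big(A(\phi)\zeta\big),\\
&\td\io\uu\cdot\vv+\io(\uu\cdot\na)\uu\cdot\vv+\io\big(\eta\mathrm D\uu+(\tr\CC)\CC\big):\na\vv=c_0\io\na\phi\otimes\na\phi:\na\vv,\\
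&\td\io\CC:\DD+\io\big((\uu\cdot\na)\CC-(\na\uu)\CC-\CC(\na\uu)^\top\big):\DD+\eps_2\io\na\CC:\na\DD\\
&\hspace{16em}=\io h\big((\tr\CC)\I-(\tr\CC)^2\CC\big):\DD .
\end{aligned}
\end{equation}

(iii) For a.e.\ $t$ and all $\bxi\in H^1(\Omega)^d$ with $\bxi\cdot\nu=0$ on $\partial\Omega$,
\begin{equation}\label{flux}
\io n\Jh\cdot\bxi=c_0\io\Delta\phi\,\di\big(m(\phi)\bxi\big)+\io mF''\na\phi\cdot\bxi .
\end{equation}

(iv) $\Jh=0$ a.e.\ on $Z$.
\end{Definition}

The field $\Jh$ represents $n(\phi)\na\mu$. By (i) it lies in $L^{4/3}(\Omega_T)$, and in $L^2(\Omega_T)$ if $d=2$. The identity \eqref{flux}, which is the one used in \cite{BL2,EG}, determines $\Jh$ only outside $Z$. When $A$ does not vanish in the pure phases, the values of $\Jh$ on $Z$ enter the equation for $q$. This is the reason for (iv).

The energy inequality associated with \eqref{model} is
\begin{multline}\label{energy}
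E(U(t))+\int_0^t\!\!\io\Big(|\ww|^2+\frac{q^2}\tau+\eps_1|\na q|^2+\eta|\mathrm D\uu|^2+\frac{\eps_2}2|\na\hat\CC|^2+\frac h2(\tr\CC)^2|\hat\CC|^2\Big)\\
\le E(U_0)+\Big(d-\frac32\Big)\int_0^t\!\!\io h(\tr\CC)^2\qquad\text{for all }t\in[0,T].
\end{multline}

\section{Main Results}
In the first two cases of the following theorem the bulk modulus is an arbitrary $C^1$ function.
\begin{tcolorbox}
\begin{Theorem}\label{main}
Let Assumptions \ref{ass} hold and let $T>0$. In each of the following cases there is a weak solution of \eqref{model} on $[0,T]$ which satisfies \eqref{energy} and, for the indicated $\gamma$,
\begin{equation}\label{reg}
\int_0^T\!\!\io\Big(\rho(\phi)^\gamma|D^2\phi|^2+\rho(\phi)^{\gamma-2}|\na\phi|^4\Big)<\infty .
\end{equation}
\begin{itemize}
\item[(a)] $d\in\{2,3\}$ and $n$ is of order $\beta\in[1,\frac32)$. Here $\gamma=2\beta/3$.
\item[(b)] $d=2$, $n$ is of order $\beta>\frac43$, and there is $\gamma_0$ with $\frac23\le\gamma_0<\min\{1,2\beta-2\}$ such that
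\begin{equation}\label{data}
\rho(\phi_0)^{\gamma+2-2\beta}\in L^1(\Omega)\qquad\text{for all }\gamma>\gamma_0 .
\end{equation}
Here every $\gamma>\gamma_0$ is allowed, and $\sup_{t}\io\rho(\phi(t))^{\gamma+2-2\beta}<\infty$.
\item[(c)] $d\in\{2,3\}$, $|A|+\rho|A'|\le Cn$ and $G(\phi_0)\in L^1(\Omega)$. Here $\gamma=0$, $\phi\in L^2(0,T;H^2_\nu)$ and $\sup_t\io G(\phi(t))<\infty$.
\end{itemize}
In cases (b) and (c), $0<\phi(t)<1$ a.e.\ in $\Omega$ for every $t$. In case (b) with $\beta>2+\gamma_0$,
\begin{equation}\label{sep}
\int_0^T\|1/\rho(\phi)\|_{L^\infty(\Omega)}^k<\infty\qquad\text{for }0<k<2(\beta-2-\gamma_0).
\end{equation}
\end{Theorem}
\end{tcolorbox}

For $\beta>1$ the entropy $G$ is comparable to $\rho^{2-2\beta}$ near the pure phases. Hence (a), together with (b) for $\gamma_0=\frac23$, shows that the first condition in \eqref{old} is not needed for existence.

\begin{Corollary}\label{cor}
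Let Assumptions \ref{ass} hold, let $d=2$, let $n$ be of any order $\beta\ge1$, and let $G(\phi_0)\in L^1(\Omega)$. Then for every $A\in C^1([0,1])$ and $T>0$ there is a weak solution satisfying \eqref{energy}. If $\beta>\frac43$, its set of pure phases has measure zero. If $\beta>\frac83$, then for a.e.\ $t$ the function $\phi(t)$ takes values in a compact subset of $(0,1)$.
\end{Corollary}

The range of $\beta$ in (a) cannot be enlarged.
\begin{Proposition}\label{sharp}
Let $\Omega$ be convex, let $A=F=0$, and let $n$ be of order $\beta\ge\frac32$. There are data as in Assumptions \ref{ass} for which no weak solution satisfies both \eqref{energy} and \eqref{reg} with some $\gamma\le1$.
\end{Proposition}

\begin{Remark}\leavevmode
\begin{itemize}
\item In (a) the initial datum may contain regions of pure solvent and pure polymer. The mobility, the potential and the bulk modulus of the three-dimensional experiment in \cite{BL2} fall under this case.
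\item For $\beta\ge\frac32$ the hypothesis in (b) means that $\rho(\phi_0)^{-k}\in L^1(\Omega)$ for some $k>2\beta-3$. Condition \eqref{old} requires $k=2\beta-2$.
\item Case (c) contains the situation \eqref{old}, for general $n$. If $n$ is of order one, its hypothesis on $A$ is just $A(0)=A(1)=0$.
\item The value $\beta=\frac32$ corresponds to the cubic mobility of the thin-film equation, for which contact lines are expected not to move \cite{BBD,HS}. Proposition \ref{sharp} rests on this mechanism. It does not exclude solutions that are less regular than \eqref{reg}.
\end{itemize}
\end{Remark}

\section{Regularized Problem}
We keep the degenerate function $n$ and the potential $F$, and add a diffusion $\kappa\Delta\mu$ to the first equation. Let $\delta\in(0,\frac18)$. In case (c) we put $\kappa=\delta$ and $A_\delta=A$. In cases (a) and (b) we put
\begin{equation}\label{choice}
\kappa=\delta^{4\beta},\qquad A_\delta(\tfrac12)=A(\tfrac12),\qquad A_\delta'=\chi_\delta A',
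\end{equation}
where $\chi_\delta:[0,1]\to[0,1]$ is continuous, is supported in $[\delta,1-\delta]$ and equals one on $[2\delta,1-2\delta]$.

Using the Neumann heat semigroup, let $\phi_0^\delta=e^{\delta\Delta}\big((1-2\delta)\phi_0+\delta\big)$ and $U_0^\delta=(\phi_0^\delta,q_0,\uu_0,\CC_0)$. Then $\phi_0^\delta\in H^2_\nu$, $\delta\le\phi_0^\delta\le1-\delta$, and $\phi_0^\delta\to\phi_0$ in $H^1$. By Jensen's inequality,
\begin{equation}\label{jensen}
\io f(\phi_0^\delta)\le\io f(\phi_0)\qquad\text{for every convex $f$ with minimum at }\tfrac12 .
\end{equation}
In particular $\limsup_{\delta\to0}E(U_0^\delta)\le E(U_0)$ and $E(U_0^\delta)\le E(U_0)+C$.

Throughout Sections 5--7, the constants in $\lesssim$ and $\asymp$ are independent of $\delta$. They may depend on $\Omega$, $T$, the coefficients and the exponents. They depend on $U_0$ only through an upper bound for $E(U_0)+\|\CC_0\|^2$.

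\begin{Proposition}\label{approx}
There are $U=U_\delta$ and $\mu=\mu_\delta\in L^2(0,T;H^1)$, with $\phi\in L^2(0,T;H^2_\nu)$, which satisfy (i) and (ii) of Definition \ref{def} with the datum $U_0^\delta$, the modulus $A_\delta$ and $\Jh=n\na\mu$, and with $n\ww$ replaced in the first equation by
\[
\jj=n\ww+\kappa\na\mu .
\]
For a.e.\ $t$, and every $\bxi\in H^1(\Omega)^d$ with $\bxi\cdot\nu=0$ on $\partial\Omega$ and $\di\bxi=0$ a.e.\ on $Z$,
\begin{equation}\label{mu}
\io\na\mu\cdot\bxi=c_0\io\Delta\phi\di\bxi+\lim_{l\to\infty}\int_{\{1/l<\phi<1-1/l\}}F''\na\phi\cdot\bxi .
\end{equation}
The inequality \eqref{energy} holds with $U_0^\delta$ in place of $U_0$, and
\begin{gather}
\|U\|_{L^\infty(X)}+\|(q,\uu,\CC)\|_{L^2(H^1)}+\big\|\big((\tr\CC)\CC,\ww,\sqrt\kappa\na\mu\big)\big\|_{L^2(\Omega_T)}\lesssim1,\label{bounds}\\
E(U(t))+c_*\int_0^t\|q\|_{H^1}^2\le E(U_0^\delta)+C_*t,\label{drop}
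\end{gather}
where $c_*,C_*>0$ depend only on $\Omega$ and the coefficients.
\end{Proposition}

\begin{proof}
\emph{Step 1: Galerkin scheme.} Extend $n,\tau,h,\eta$ to $\R$ by constants, $A_\delta$ to a function in $C^1_c(\R)$, and $F_2$ to one in $C_c^2(\R)$. For $k>2/\delta$ let $F_{1,k}\in C^1(\R)$ equal $F_1$ on $[\frac1k,1-\frac1k]$ and have second derivative $k$ elsewhere. Let $\Pi_k$ be the orthogonal projection onto the span of the first $k$ Neumann eigenfunctions. We seek $\phi_k$, $q_k$ and the entries of the symmetric matrix $\CC_k$ in this span. We seek $\uu_k$ in the span of the first $k$ terms of a sequence which is $C^1$-dense in $\mathcal V$. We impose the regularized equations \eqref{weak} on these spaces, with projected initial data, with
\[
\mu_k=-c_0\Delta\phi_k+\Pi_k\big(F_{1,k}'(\phi_k)+F_2'(\phi_k)\big),
\]
and with $\io\mu_k\na\phi_k\cdot\vv$ on the right of the momentum equation.

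If $d=3$ we make one more change. Let $\CC_+$ be the positive part of $\CC$ and let
\[
\PP=\min\{1,|\tr\CC|/|\CC_+|\}\,\CC_+,\qquad\PP=0\ \text{ if }\CC_+=0 .
\]
This function of $\CC$ is continuous, $|\PP|\le|\tr\CC|$, and $\PP=\CC$ if $\CC$ is positive semidefinite. We use the stress $(\tr\CC)\PP$ and the stretching term $(\na\uu)\PP+\PP(\na\uu)^\top$, and we replace $(\tr\CC)\I$ by $|\tr\CC|\I$.

Peano's theorem gives a local solution. Test the equations with $\mu_k$, $q_k$, $\uu_k$, and with $\frac12\CC_k$ if $d=2$ or $\frac12(\tr\CC_k)\I$ if $d=3$. The elastic stress cancels against the stretching term. For $d=2$ this uses $\CC^2=(\tr\CC)\CC-(\det\CC)\I$ and $\di\uu_k=0$. We obtain \eqref{energy} for the potential $F_{1,k}+F_2$, with the additional dissipation $\kappa|\na\mu_k|^2$. Since $(\tr\CC)^2\le2|\hat\CC|^2$, the last term of \eqref{energy} is at most half of the quartic dissipation plus $C_*t$. For $d=3$, testing with $\CC_k$ also gives
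\[
\frac12\td\|\CC_k\|^2+\eps_2\|\na\CC_k\|^2+\io h(\tr\CC_k)^2|\CC_k|^2\le2\|\na\uu_k\|\,\|(\tr\CC_k)\CC_k\|+\io h(\tr\CC_k)^2 .
\]
The mean $\bar\phi\in[\delta,1-\delta]$ of $\phi_k$ is conserved. Hence the solution is global and satisfies \eqref{bounds} for large $k$, as well as the discrete form of \eqref{drop}. The initial energies converge, because $\Pi_k\phi_0^\delta\to\phi_0^\delta$ in $H^2$ and therefore uniformly.

\emph{Step 2: the limit $k\to\infty$.} Here constants may depend on $\delta$. Testing the definition of $\mu_k$ with $-\Delta\phi_k$ gives $\|\Delta\phi_k\|^2\le C(1+\|\na\mu_k\|)$. Test it also with $\phi_k-\bar\phi$ and use
\[
F_{1,k}'(s)(s-\bar\phi)\ge\tfrac\delta2|F_{1,k}'(s)|-C .
\]
This gives $|\io\mu_k|\le C(1+\|\na\mu_k\|)$. Thus $\phi_k$ is bounded in $L^2(H^2)$ and $\mu_k$ in $L^2(H^1)$.

For each fixed test function, the time derivatives in \eqref{weak} are bounded in $L^{4/3}(0,T)$. By the Arzel\`a-Ascoli theorem a subsequence of $U_k$ converges in $C_w([0,T];X)$. By Ehrling's lemma, $U_k$ and $\na\phi_k$ converge strongly in $L^2(\Omega_T)$, and we may assume that they converge a.e. These convergences and \eqref{bounds} identify the weak limit of $\ww_k$ and allow us to pass to the limit in all four equations. Test functions in $H^1\cap L^\infty$ are reached through the heat semigroup, which approximates them in $H^1$ and boundedly. Since $F_{1,k}(s)\ge\frac k2\operatorname{dist}(s,[0,1])^2$, we have $0\le\phi\le1$. Lower semicontinuity gives \eqref{energy}, \eqref{bounds} and \eqref{drop}.

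\emph{Step 3: the chemical potential.} The functions $\Pi_kF_{1,k}'(\phi_k)$ converge weakly in $L^2(\Omega_T)$ to $\vartheta=\mu+c_0\Delta\phi-F_2'(\phi)$. Let $\psi\in C([0,T];H^2_\nu)$ take values in a compact subset of $(0,1)$. The monotonicity of $F_{1,k}'$, applied to $\phi_k$ and $\Pi_k\psi$, yields in the limit
\[
\int_{\Omega_T}\big(\vartheta-F_1'(\psi)\big)(\phi-\psi)\ge0 .
\]
By approximation this holds for all measurable $\psi$ with such values. Let $\phi^l$ be the truncation of $\phi$ to $[\frac1l,1-\frac1l]$. Take $\psi=\phi^l+\sigma f$, where $f$ is bounded and vanishes outside a set on which $\rho(\phi)$ is bounded below. Since $F_1'(\phi^l)(\phi-\phi^l)\ge0$, letting $l\to\infty$ and then $\sigma\to0^\pm$ gives $\vartheta=F_1'(\phi)$ outside $Z$.

So $\mu=-c_0\Delta\phi+F'(\phi)$ outside $Z$, and there $|F'(\phi^l)|\le|\vartheta|+C$. For $\bxi$ as in the statement, dominated convergence gives
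\[
-\io\mu\di\bxi=c_0\io\Delta\phi\di\bxi-\lim_{l\to\infty}\io F'(\phi^l)\di\bxi ,
\]
which is \eqref{mu}. For $\bxi=\phi\vv$ with $\vv\in\mathcal V$ the last term in \eqref{mu} vanishes. Therefore $\io\mu\na\phi\cdot\vv=c_0\io\na\phi\otimes\na\phi:\na\vv$.

\emph{Step 4: positivity for $d=3$.} Let $\CC_-=\CC-\CC_+$. The convex function $\Phi(\CC)=\sqrt{1+|\CC_-|^2}$ has the bounded Lipschitz gradient $\CC_-/\Phi$, so Lemma \ref{chain} applies. The convective term vanishes. So does the stretching term, since $\PP\CC_-=0$. The diffusion and reaction terms do not increase $\io\Phi(\CC)$. Hence $\CC_-=0$ at all times, and the changes made in Step 1 have no effect.
\end{proof}

\section{Entropy Estimates}
In this section $U$ is the solution from Proposition \ref{approx}, and we write $A$ for $A_\delta$. For smooth $g>0$ we may take $\bxi=g(\phi)\na\phi$ in \eqref{mu}. Since $F_1$ is convex,
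\begin{equation}\label{gmu}
\io g\na\mu\cdot\na\phi\ge c_0\io\Delta\phi\,\di(g\na\phi)-C\max g .
\end{equation}

\subsection{The classical entropy}
\begin{Lemma}\label{classical}
In case (c), let $G_\delta''=1/(m+\kappa)$ and $G_\delta(\frac12)=G_\delta'(\frac12)=0$. Then
\[
\sup_t\io G_\delta(\phi(t))+\int_{\Omega_T}\big(|D^2\phi|^2+\rho^{-2}|\na\phi|^4\big)\lesssim1+\io G(\phi_0).
\]
\end{Lemma}
\begin{proof}
Since $\rho'^2+4\rho=1$, the function $f=-\rho'/(\rho+\sigma)$, $\sigma>0$, satisfies $f'\ge\frac12(\rho+\sigma)^{-2}$. Apply the divergence theorem to $f|\na\phi|^2\na\phi$, use the Cauchy-Schwarz inequality, and let $\sigma\to0$. This gives $\io\rho^{-2}|\na\phi|^4\lesssim\|D^2\phi\|^2$. By Lemma \ref{chain} and the hypothesis on $A$,
\[
\td\io G_\delta(\phi)+\io\na\mu\cdot\na\phi=\io\frac n{m+\kappa}\na\phi\cdot\na(Aq)\lesssim\io\big(|\na\phi||\na q|+\rho^{-1}|q||\na\phi|^2\big).
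\]
We conclude by \eqref{gmu}, \eqref{gris}, Young's inequality, \eqref{bounds}, the bound $G_\delta\le G$ and \eqref{jensen}.
\end{proof}

\subsection{An entropy involving the bulk stress}
Now let $n$ be of order $\beta$ and let \eqref{choice} hold. Fix $p\in[\frac23,1)$. For $r\in(0,1]$ define
\[
\rd=\rho+\delta^2,\qquad g=\rd^{\,p}(\rd+r)^{2/3-p},\qquad\Lambda(s)=\Big|\int_{1/2}^sg\rd^{1-2\beta}\Big| .
\]

\begin{Proposition}\label{entropy}
Suppose that $d=2$, or that $r=1$ and $p=2\beta/3$. Then, uniformly in $\delta$, $r$ and $t\in[0,T]$,
\[
\io\Lambda(\phi(t))+\int_0^t\!\!\io g\big(|D^2\phi|^2+\rd^{-2}|\na\phi|^4\big)\lesssim1+\io\Lambda(\phi_0^\delta)+\int_0^t\!\!\int_{\{\delta\le\phi\le1-\delta\}}g\rd^{2-2\beta}q^2 .
\]
\end{Proposition}

\begin{proof}
\emph{Step 1: the weight.} Write $g=\hat g(\rd)$. The function $e(z)=z\hat g'(z)/\hat g(z)$ is nonincreasing with values in $[\frac23,p]$. Hence $z^2\hat g''/\hat g=e(e-1)+ze'\le-\frac23(1-p)$. From $g''=\hat g''\rho'^2-2\hat g'$ and $\rho'^2+4\rho=1$ we get
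\begin{equation}\label{g}
\rd\lesssim g\le\rd^{2/3},\qquad|g'|\le g/\rd,\qquad-g''\gtrsim g/\rd^2,\qquad\int_0^1g/\rd\lesssim1 .
\end{equation}
Let $\mathcal I=\io g(|D^2\phi|^2+\rd^{-2}|\na\phi|^4)$. The function $v$ of Lemma \ref{ibp} satisfies $\|D^2v\|^2\lesssim\mathcal I$ and $\|\na v\|\lesssim1$. So that lemma, \eqref{gris} with small $\sigma$, and \eqref{gmu} give
\begin{equation}\label{coer}
\io g\na\mu\cdot\na\phi\ge c\,\mathcal I-C .
\end{equation}

\emph{Step 2: the entropy.} Define the following functions on $[0,1]$:
\[
W=\eps_1n^2+\kappa(\eps_1+A^2),\qquad a=\frac{gAn}W,\qquad b=\frac{g(\eps_1+A^2)}W,\qquad N(s)=\int_{1/2}^sa .
\]
They satisfy $b(n^2+\kappa)-Aan=g$ and $bn-Aa=\eps_1gn/W$. Inserting the definitions of $\jj$ and $\ww$, we find the cancellation on which the proof rests:
\begin{equation}\label{key}
b\,\jj-Aa\,\ww+\eps_1a\na q=g\na\mu-\frac{\eps_1gnA'}W\,q\na\phi .
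\end{equation}
Since $\kappa=(\delta^2)^{2\beta}$, we have $W\asymp\rd^{2\beta}$ and $|W'|\lesssim\rd^{2\beta-1}$. Therefore
\begin{equation}\label{ab}
|a|\lesssim g\rd^{-\beta},\qquad|a'|\lesssim g\rd^{-\beta-1},\qquad b\asymp g\rd^{-2\beta}.
\end{equation}
We truncate the bulk stress at the height $\lambda(s)=\rd(s)^{1-\beta}$ by setting $Q(s,q)=\lambda\tanh(q/\lambda)$. With $q_\lambda=\min\{|q|,\lambda\}$,
\begin{equation}\label{Q}
|Q|+\rd|Q_s|\lesssim q_\lambda,\qquad0\le1-Q_q\le q_\lambda/\lambda,\qquad|Q_{qq}|\lesssim1/\lambda .
\end{equation}
The entropy density is
\[
\Phi(s,q)=\Gamma(s)+\int_{1/2}^sa(\sigma)Q(\sigma,q)\,\mathrm d\sigma,\qquad\Gamma''=b+\frac{A'N}n,\qquad\Gamma(\tfrac12)=\Gamma'(\tfrac12)=0 .
\]
Recall that $A'$ vanishes outside $[\delta,1-\delta]$. Thus, for fixed $\delta$, the function $\Phi\in C^2([0,1]\times\R)$ has bounded first and second derivatives.

\emph{Step 3: its size.} We claim that
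\begin{equation}\label{size}
c\Lambda(s)-C(1+q^2)\le\Phi(s,q)\le C\big(\Lambda(s)+q^2\big),\qquad|\Phi_q|^2\lesssim\Lambda,\qquad|\Phi_{qq}|\lesssim1 .
\end{equation}
The two halves of $[0,1]$ are treated alike, so let $s\le\frac12$. The function $g\rd^{1-p-\beta}$ is nonincreasing on $[0,\frac12]$, and $\int_0^1\rd^{p-1}\lesssim1$. Hence $|N|\lesssim g\rd^{1-p-\beta}$. On $[\delta,1-\delta]$ we have $\rho\asymp\rd$, so $|A'N/n|\lesssim\rd^{1-p}b$. It follows that $\frac12b-C\le\Gamma''\le Cb$.

Now $\Gamma(s)=\int_s^{1/2}(\sigma-s)\Gamma''(\sigma)\,\mathrm d\sigma$ and $\rd(\sigma)\asymp\sigma+\delta^2$. This gives $\Gamma\le C\Lambda$. For the lower bound put $s'=2s+\delta^2$ and $s''=2s'+\delta^2$. If $s''>\frac12$, then $\Lambda(s)\lesssim1$. Otherwise we use $\sigma-s\ge\frac12(\sigma+\delta^2)$ for $\sigma\ge s'$ to get $\Gamma(s)\ge c\Lambda(s')-C$. Moreover $\Lambda(s)\lesssim\Lambda(s')$, because the values of $g\rd^{1-2\beta}$ on $[s,s'']$ are all comparable. In both cases $\Gamma\ge c\Lambda-C$.

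Finally, the Cauchy-Schwarz inequality and \eqref{g} give $\big(\int_s^{1/2}|a|\big)^2\lesssim\Lambda(s)$, and \eqref{ab}, \eqref{Q} give $|\Phi_{qq}|\lesssim\int_0^1g/\rd$. This proves \eqref{size}.

\emph{Step 4: its evolution.} Apply Lemma \ref{chain} to $(\phi,q)$. The convective terms add up to $\io\uu\cdot\na\Phi(\phi,q)=0$, so
\[
\td\io\Phi(\phi,q)=\io\Big(-\jj\cdot\na\Phi_s+\ww\cdot\na(A\Phi_q)-\eps_1\na q\cdot\na\Phi_q-\frac{q\Phi_q}\tau\Big).
\]
We insert $\Phi_{ss}=\Gamma''+(aQ)_s$ and $\Phi_{sq}=aQ_q$, and use \eqref{key}. The result is
\begin{equation}\label{evol}
\td\io\Phi(\phi,q)+\io g\na\mu\cdot\na\phi=\io\frac{\eps_1gnA'}Wq|\na\phi|^2-\io(R_1+R_2),
\end{equation}
where
\begin{align*}
R_1&=\Big[(aQ)_s\,\jj+a(1-Q_q)(A\ww-\eps_1\na q)+A'(N-\Phi_q)\ww+\frac{\kappa A'N}n\na\mu\Big]\cdot\na\phi,\\
R_2&=\big[aQ_q\,\jj-\Phi_{qq}(A\ww-\eps_1\na q)\big]\cdot\na q+q\Phi_q/\tau .
\end{align*}

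\emph{Step 5: the right-hand side.} For every $\sigma>0$ the first integral on the right of \eqref{evol} is at most
\[
\sigma\mathcal I+C_\sigma\int_{\{\delta\le\phi\le1-\delta\}}g\rd^{2-2\beta}q^2 .
\]
The function $\mathcal D=|\ww|+\sqrt\kappa|\na\mu|+|\na q|$ is bounded in $L^2(\Omega_T)$, and $|\jj|\lesssim\rd^\beta\mathcal D$. By \eqref{ab} and \eqref{size}, $|R_2|\lesssim\mathcal D^2+q^2+\Lambda$.

To estimate $R_1$, put $M(s,q)=g\rd^{-1}q_\lambda$ and $\bar M(q)=\int_0^1M(s,q)\,\mathrm ds$. By \eqref{ab} and \eqref{Q},
\[
\rd^\beta|(aQ)_s|+|a(1-Q_q)|\lesssim M,\qquad|N-\Phi_q|\le\int_0^1|a|(1-Q_q)\,\mathrm ds\lesssim\bar M .
\]
On $[\delta,1-\delta]$ we have $|N|/n\lesssim\delta^{-2\beta}=\kappa^{-1/2}$. Hence $|R_1|\lesssim(M+\bar M+1)\mathcal D|\na\phi|$. Since $g\rd^{-2}\gtrsim1$, Young's inequality with exponents $4,2,4$ gives
\[
\io|R_1|\le\sigma\mathcal I+C_\sigma\io(1+\mathcal D^2+Y),\qquad Y=g^3\rd^{-2}q_\lambda^4+\bar M^4 .
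\]
By \eqref{g} we always have $Y\lesssim q^4$. If $d=2$, this is bounded in $L^1(\Omega_T)$ by \eqref{bounds} and Ladyzhenskaya's inequality. If $r=1$ and $p=2\beta/3$, then $g\le\rd^{2\beta/3}$. In that case $g^3\rd^{-2}\lambda^2\le1$ and $M\le\rho^{-\beta/3}$, so $Y\lesssim1+q^2$.

Choose $\sigma$ small, integrate \eqref{evol}, and use \eqref{coer}, \eqref{size} and \eqref{bounds}. Gronwall's lemma removes the term $\int_0^t\io\Lambda$.
\end{proof}

In case (a) we take $r=1$ and $p=2\beta/3$. Then $g\asymp\rd^{2\beta/3}$. Since $\beta<\frac32$, both $\Lambda$ and $g\rd^{2-2\beta}$ are bounded. Therefore
\begin{equation}\label{casea}
\int_{\Omega_T}\big(\rd^\gamma|D^2\phi|^2+\rd^{\gamma-2}|\na\phi|^4\big)\lesssim1,\qquad\gamma=2\beta/3 .
\end{equation}

\section{Level set estimates for the phase variable}
This section concerns case (b). The last term in Proposition \ref{entropy} could be handled by Gronwall's lemma if $q$ were bounded in $L^2(L^\infty)$. In two dimensions this fails only logarithmically, since
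\begin{equation}\label{trud}
\|f\|_{L^{2k}(\Omega)}^2\le Ck\|f\|_{H^1(\Omega)}^2\qquad\text{for all }k\ge1 .
\end{equation}
We therefore let the exponent of the weight grow in time. Put $\alpha=2\beta-2$ and fix
\[
\gamma_0<\bar\gamma<p<\min\{1,\alpha\},\qquad k_j=\min\{2^{2j/3},2^{pj}\}\quad(j\in\mathbb Z).
\]

\begin{Lemma}\label{loss}
Let $\frac23<\gamma_1\le\gamma_2<\gamma_2+\theta<p$ and $C_2>0$. There is $e_*>0$, depending only on these numbers, with the following property. Let $f\ge0$ satisfy $\int_0^{t_1}f\le e_*$. Let $y_i\ge0$, $i\ge0$, be measurable functions on $[0,t_1)$ such that $\sup_{i,t}2^{-i\gamma_2}y_i(t)<\infty$ and, for some $C_1,L\ge0$,
\begin{equation}\label{system}
y_i(t)\le C_12^{i\gamma_1}+C_2\sum_{l\ge0}k_{i-l}\int_0^t\big(L^2+(l+1)f\big)y_l .
\end{equation}
Then $y_i(t)\le C2^{i(\gamma_1+\theta)}$, where $C$ depends only on the exponents, $C_1$, $C_2$, $L$ and an upper bound for $t_1$.
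\end{Lemma}
\begin{proof}
The number $K=\sup\{\sum_jk_j2^{-j\gamma}:\gamma_1\le\gamma\le\gamma_2+\theta\}$ is finite. Put $B=2C_2K$ and $e_*=\theta\ln2/B$. For $\sigma>0$ let
\[
z_i(t)=\big(2^{i\gamma_1}+\sigma2^{i\gamma_2}\big)\exp\Big(B\int_0^t\big(L^2+(i+1)f\big)\Big).
\]
For fixed $t$ this is a positive combination of two sequences $2^{i\gamma}$ with $\gamma\in[\gamma_1,\gamma_2+\theta]$. Hence $\sum_lk_{i-l}z_l\le Kz_i$. Also $\int_0^t(L^2+(l+1)f)z_l\le z_l(t)/B$. The number $S=\sup_{i,t}y_i/z_i$ is finite, and \eqref{system} gives $S\le C_1+S/2$. Thus $y_i\le2C_1z_i$, and we let $\sigma\to0$.
\end{proof}

For a phase variable $\phi$ and $i\ge0$ we define
\begin{equation}\label{y}
y_i(t)=1+2^{i\alpha}\big|\{\rho(\phi(t))<2^{-i}\}\big|+\int_0^t\!\!\int_{\{2^{-i-2}<\rho(\phi)<2^{-i}\}}\big(|D^2\phi|^2+\rho^{-2}|\na\phi|^4\big)
\end{equation}
and $\omega_i=\rho^{-\alpha}\min\{(2^i\rho)^{2/3},(2^i\rho)^p\}$.

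Consider the set $S_l=\{2^{-l-1}\le\rho(\phi(t))<2^{-l}\}$. On it $\omega_i\lesssim2^{l\alpha}k_{i-l}$. Since $|S_l|\le2^{-l\alpha}y_l$ and $y_l\ge1$, we have $|S_l|^{l/(l+1)}\lesssim2^{-l\alpha}y_l$. H\"older's inequality and \eqref{trud} with $k=l+1$ now give, for every $L\ge0$,
\begin{equation}\label{shell}
\int_{S_l}\omega_iq^2\lesssim k_{i-l}\big(L^2+(l+1)f_L\big)y_l,\qquad f_L=\big\|(|q|-L)_+\big\|_{H^1}^2 .
\end{equation}

Let $y_i^\delta$ be the quantity \eqref{y} for $\phi_\delta$ if $2^{-i}\ge\delta^2$, and let $y_i^\delta=1$ otherwise.

\begin{Proposition}\label{levels}
For every $\gamma_1\in(\gamma_0,\bar\gamma)$ there is $C_1$, independent of $\delta$, such that for all $i$ and $t$
\begin{equation}\label{ydelta}
y_i^\delta(t)\le C_12^{i\gamma_1}+C\int_0^t\!\!\int_{\{\delta\le\phi_\delta\le1-\delta\}}\omega_i(\phi_\delta)q_\delta^2 .
\end{equation}
There are also $e_*>0$ and $C_3$, independent of $\delta$, such that
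\begin{equation}\label{ybound}
y_i^\delta(t)\le C_32^{i\bar\gamma}\qquad\text{for }t<t_\delta:=\sup\Big\{t\le T:\int_0^t\|q_\delta\|_{H^1}^2\le e_*\Big\}
\end{equation}
and
\begin{equation}\label{caseb}
\int_0^{t_\delta}\!\!\io\big(\rd^{\,p}|D^2\phi_\delta|^2+\rd^{\,p-2}|\na\phi_\delta|^4\big)\le C_3 .
\end{equation}
The constants $C$ and $e_*$ depend on $U_0$ only through an upper bound for $E(U_0)$.
\end{Proposition}
\begin{proof}
It suffices to prove \eqref{ydelta} when $r=2^{-i}\ge\delta^2$. We multiply the estimate of Proposition \ref{entropy} by $r^{-2/3}$ and note that
\[
r^{-2/3}g\asymp\min\{(\rd/r)^{2/3},(\rd/r)^p\}\le(\rd/r)^{\gamma_1}.
\]
Where $r/4<\rho\le2r$, we have $r^{-2/3}g\asymp1$ and $\rd\asymp\rho$. In particular $r^{-2/3}\Lambda(s)\gtrsim r^{-\alpha}$ if $\rho(s)<r\le\frac1{16}$. For $r>\frac1{16}$ the second term of \eqref{y} is bounded. So the left-hand side controls $y_i^\delta$ up to an additive constant.

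On the right, $r^{-2/3}g\rd^{-\alpha}\lesssim\omega_i$ on $[\delta,1-\delta]$, and $r^{-2/3}\Lambda\lesssim r^{-\gamma_1}\rho^{\gamma_1-\alpha}$. The function $\rho^{\gamma_1-\alpha}$ is convex. Thus \eqref{jensen} and \eqref{data} give \eqref{ydelta}, and only $C_1$ depends on the integrals in \eqref{data}.

The set $\{\delta\le\phi_\delta\le1-\delta\}$ is covered by the sets $S_l$ with $2^{-l}\ge\delta^2$. Hence \eqref{shell} turns \eqref{ydelta} into \eqref{system}, with $L=0$, $f=\|q_\delta\|_{H^1}^2$ and $C_2\lesssim1$. For fixed $\delta$ the functions $y_i^\delta$ are uniformly bounded. Lemma \ref{loss} with $\gamma_1=\gamma_2=\frac12(\gamma_0+\bar\gamma)$ and $\theta=\bar\gamma-\gamma_1$ yields $e_*$ and \eqref{ybound}. Using \eqref{shell} once more, we find for all $l_0\ge0$
\begin{equation}\label{tail}
\int_0^{t_\delta}\!\!\int_{\{\delta\le\phi_\delta\le1-\delta,\ \rho(\phi_\delta)<2^{-l_0}\}}\omega_i(\phi_\delta)q_\delta^2\lesssim C_32^{ip}\sum_{l\ge l_0}(l+1)2^{-l(p-\bar\gamma)} .
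\end{equation}
For $i=l_0=0$ this bounds the last term in Proposition \ref{entropy} with $r=1$. After enlarging $C_3$ we obtain \eqref{caseb}.
\end{proof}

\section{Limiting process}
By \eqref{bounds} and the compactness argument in Step 2 of the proof of Proposition \ref{approx}, there is a sequence $\delta\to0$ along which
\begin{equation}\label{conv}
\begin{gathered}
U_\delta\to U\ \text{ in }C_w([0,T];X),\text{ in }L^2(\Omega_T)\text{ and a.e.},\qquad
(q_\delta,\uu_\delta,\CC_\delta)\rightharpoonup(q,\uu,\CC)\ \text{ in }L^2(H^1),\\
\ww_\delta\rightharpoonup\ww,\qquad(\tr\CC_\delta)\CC_\delta\rightharpoonup(\tr\CC)\CC,\qquad\kappa\na\mu_\delta\to0\qquad\text{in }L^2(\Omega_T).
\end{gathered}
\end{equation}
The limit satisfies $U(0)=U_0$ and inherits the pointwise constraints on $\phi$ and $\CC$. It satisfies \eqref{energy} by lower semicontinuity and the strong convergence of $\CC_\delta$.

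\subsection{Evolution equations}
\begin{Lemma}\label{limit}
Suppose that $t_\delta\to t_1\in(0,T]$ and that, for some $\gamma\in[0,1)$,
\begin{equation}\label{hyp}
\sup_\delta\int_0^{t_\delta}\!\!\io\big(\rd(\phi_\delta)^\gamma|D^2\phi_\delta|^2+\rd(\phi_\delta)^{\gamma-2}|\na\phi_\delta|^4\big)<\infty .
\end{equation}
Then $U$ and $\Jh=\ww+\na(A(\phi)q)$ satisfy (i)--(iii) of Definition \ref{def} and \eqref{reg} on $[0,t_1]$.
\end{Lemma}
\begin{proof}
We work on $(0,t)$ for an arbitrary $t<t_1$. All bounds are independent of $t$. By \eqref{hyp}, $\na\phi_\delta$ is bounded in $L^4$ and $\Theta(\phi_\delta)$ is bounded in $L^2(H^2_\nu)$. By interpolation, $\rho(\phi_\delta)\na\phi_\delta\to\rho(\phi)\na\phi$ in $L^2$. So, along a subsequence, $\na\phi_\delta\to\na\phi$ a.e.\ outside $Z$. On $Z$ we have $\na\phi=0$ and
\[
\iint_Z|\na\phi_\delta|^2\le C\Big(\iint_Z\rd(\phi_\delta)^{2-\gamma}\Big)^{1/2}\to0 .
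\]
Consequently, if $f_\delta\to f$ locally uniformly in $(0,1)$, with $f_\delta$ continuous and uniformly bounded, then
\begin{equation}\label{grad}
f_\delta(\phi_\delta)\na\phi_\delta\to f(\phi)\na\phi\quad\text{in }L^k\text{ for all }k<4 .
\end{equation}
From $\rho D^2\phi_\delta=D^2\Theta(\phi_\delta)-\rho'\na\phi_\delta\otimes\na\phi_\delta$ and $D^2\Theta(\phi)=0$ a.e.\ on $Z$ we also get
\begin{equation}\label{hess}
\rho(\phi_\delta)D^2\phi_\delta\rightharpoonup\rho(\phi)D^2\phi\quad\text{in }L^2 .
\end{equation}
Thus $\iint f(\phi)|D^2\phi|^2$ and $\iint f(\phi)|\na\phi|^4$ are lower semicontinuous along the sequence for $0\le f\in C_c(0,1)$. By monotone convergence the same holds for every lower semicontinuous $f\ge0$ on $(0,1)$. This gives \eqref{reg}.

By \eqref{grad}, $\na(A_\delta(\phi_\delta)\zeta)\to\na(A(\phi)\zeta)$ in $L^2$ for $\zeta\in H^1\cap L^\infty$, and $\na\phi_\delta\otimes\na\phi_\delta$ converges in $L^1$. The term $(\tr\CC_\delta)^2\CC_\delta$ is bounded in $L^{4/3}$ and converges a.e. All other terms in \eqref{weak} converge by \eqref{conv}. Hence \eqref{weak} holds. In the same way,
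\begin{equation}\label{Jconv}
n(\phi_\delta)\na\mu_\delta=\ww_\delta+A_\delta\na q_\delta+q_\delta A_\delta'\na\phi_\delta\rightharpoonup\Jh\quad\text{in }L^{4/3}.
\end{equation}

Formula \eqref{mu} with the field $m(\phi_\delta)\bxi$ is \eqref{flux} for the regularized solution. We multiply it by a bounded function of time, integrate, and write
\[
\Delta\phi_\delta\di(m\bxi)=\rho\Delta\phi_\delta\Big(\frac m\rho\di\bxi+\frac{m'}\rho\na\phi_\delta\cdot\bxi\Big).
\]
The functions $m/\rho$ and $m'/\rho$ are continuous on $[0,1]$, and $\bxi\in L^6$. So the bracket converges strongly in $L^2$. By \eqref{hess}, \eqref{Jconv} and \eqref{grad} with $f=mF''$, we obtain \eqref{flux}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case (c)]
Lemma \ref{classical} gives \eqref{hyp} with $\gamma=0$ and $t_\delta=T$, and it gives $\phi\in L^2(H^2_\nu)$. Since $G_\delta$ increases to $G$ as $\delta\to0$, Fatou's lemma bounds $\io G(\phi(t))$ for every $t$. As $n\le C\rho$, we have $G(0)=G(1)=\infty$. So $0<\phi(t)<1$ a.e., and (iv) holds trivially.
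\end{proof}

\subsection{The flux in the pure phases}
\begin{proof}[Proof of Theorem \ref{main} in case (a)]
By \eqref{casea} and Lemma \ref{limit}, only (iv) remains. We treat $Z_0=\{\phi=0\}$; the set $\{\phi=1\}$ is treated in the same way. If $F_1(0)=\infty$, then $|Z_0|=0$ by \eqref{energy}. Otherwise $\int_0^{1/2}sF_1''(s)\,\mathrm ds<\infty$. Let $\theta$ be smooth, equal to one near $0$ and to zero near $1$, and put $\tilde n=\theta n$. Then $P(s)=\int_0^s\tilde nF''$ is continuous on $[0,1]$.

Use \eqref{mu} with the field $\tilde n(\phi_\delta)\bxi$, where $\bxi\in C_c^\infty(\Omega)^d$. It shows that, in the sense of distributions,
\[
\theta(\phi_\delta)n(\phi_\delta)\na\mu_\delta=\na\big(P(\phi_\delta)-c_0\tilde n(\phi_\delta)\Delta\phi_\delta\big)+c_0\mathbf R_\delta,\qquad
\mathbf R_\delta=\tilde n'(\phi_\delta)\Delta\phi_\delta\na\phi_\delta .
\]
For $\gamma=2\beta/3$ we have
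\begin{equation}\label{R}
|\mathbf R_\delta|\le C\rd^{\beta-1}|D^2\phi_\delta||\na\phi_\delta|=C\rd^{(\beta-1)/2}\big(\rd^{\gamma/2}|D^2\phi_\delta|\big)\big(\rd^{(\gamma-2)/4}|\na\phi_\delta|\big).
\end{equation}
By \eqref{casea}, the product of the last two factors is bounded in $L^{4/3}(\Omega_T)$. So $\mathbf R_\delta\rightharpoonup\mathbf R$ in this space along a subsequence. Since $\tilde n/\rho$ is continuous on $[0,1]$, \eqref{hess} and \eqref{Jconv} give
\[
\na S=\theta(\phi)\Jh-c_0\mathbf R\in L^{4/3}(\Omega_T),\qquad S=P(\phi)-c_0\tilde n(\phi)\Delta\phi .
\]
Thus $S(t)\in W^{1,4/3}(\Omega)$ for a.e.\ $t$. The function $S$ vanishes on $Z_0$, hence so does its gradient. It remains to show that $\mathbf R=0$ a.e.\ on $Z_0$.

If $\beta>1$, the factor $\rd(\phi_\delta)^{(\beta-1)/2}$ in \eqref{R} tends to zero in $L^4(Z_0)$, and the claim follows. If $\beta=1$, the same factorization shows that $\mathbf T_\delta=\na\phi_\delta\otimes\na\phi_\delta-\frac12|\na\phi_\delta|^2\I$ is bounded in $L^{4/3}(0,T;W^{1,4/3}(\Omega))$. By \eqref{grad} its limit $\mathbf T$ vanishes on $Z_0$, and so $\na\mathbf T=0$ a.e.\ on $Z_0$. Since $\di\mathbf T_\delta=\Delta\phi_\delta\na\phi_\delta$, we have $\mathbf R=\tilde n'(\phi)\di\mathbf T=0$ a.e.\ on $Z_0$.
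\end{proof}

\section{Stronger degeneracy}
\subsection{Continuation in time}
In case (b) the uniform estimates last only until the bulk stress has dissipated a fixed amount of energy, and they raise the exponent from $\gamma_0$ to $\bar\gamma$. We show that the limit suffers no such loss. The construction can then be repeated.

\begin{proof}[Proof of Theorem \ref{main} in case (b)]
Choose $e_*$ in Proposition \ref{levels} so that it serves for all data with energy at most $E(U_0)+C_*T$. We may assume that $t_\delta\to t_1\in[0,T]$. If $t_1<T$, then $\int_0^{t_\delta}\|q_\delta\|_{H^1}^2=e_*$ for small $\delta$. By \eqref{conv}, $U_\delta(t_\delta)\rightharpoonup U(t_1)$ in $X$. So \eqref{drop} gives
\begin{equation}\label{quantum}
E(U(t_1))\le E(U_0)+C_*t_1-c_*e_*\qquad\text{if }t_1<T .
\end{equation}
As $U(0)=U_0$, this implies $t_1>0$. By \eqref{caseb}, Lemma \ref{limit} applies on $[0,t_1]$.

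Let $y_i$ be the quantity \eqref{y} for the limit $\phi$. The sets in \eqref{y} are defined by strict inequalities, and $\phi_\delta(t)\to\phi(t)$ in $L^2$ for every $t$. With the lower semicontinuity noted after \eqref{hess}, we get
\[
y_i(t)\le\liminf_{\delta\to0}y_i^\delta(t)\le C_32^{i\bar\gamma}\qquad\text{for }t<t_1 .
\]
Since $\bar\gamma<\alpha$, the pure phases have measure zero up to time $t_1$. Thus (iv) holds, and $U$ is a weak solution on $[0,t_1]$.

By \eqref{tail} and the strong convergence of $q_\delta$, we can pass to the limit in \eqref{ydelta}. For every $\gamma_1\in(\gamma_0,\bar\gamma)$ this gives
\[
y_i(t)\le C_12^{i\gamma_1}+C\int_0^t\!\!\io\omega_i(\phi)q^2 .
\]
By \eqref{shell}, the inequality \eqref{system} holds with $f=f_L$ for every $L\ge0$, and $C_2$ does not depend on $L$. Now $q$ is one fixed function in $L^2(H^1)$, so $\int_0^{t_1}f_L\to0$ as $L\to\infty$. We may therefore apply Lemma \ref{loss} with $\gamma_2=\bar\gamma$, with $\gamma_1-\gamma_0$ and $\theta$ as small as we like, and with $L$ large. Hence
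\[
y_i(t)\le C_\gamma2^{i\gamma}\qquad\text{for all }\gamma>\gamma_0,\ i\ge0,\ t<t_1 .
\]
It follows that $\sum_i2^{-i\gamma}y_i(t)$ is bounded on $[0,t_1)$ for every $\gamma>\gamma_0$. This proves \eqref{reg} on $(0,t_1)$ and bounds $\io\rho(\phi(t))^{\gamma-\alpha}$ for $t<t_1$. By Fatou's lemma the latter bound also holds at $t_1$.

So $U(t_1)$ satisfies Assumptions \ref{ass} and \eqref{data} with the same $\gamma_0$. If $t_1<T$, we repeat the construction on $[t_1,T]$ with this datum, and continue in the same way. As long as $t_k<T$, \eqref{quantum} gives
\[
E(U(t_k))\le E(U_0)+C_*t_k-kc_*e_* .
\]
In particular the same $e_*$ can be used in each step. Since $E$ is bounded below, $T$ is reached after finitely many steps. The pieces are weakly continuous and agree at the times $t_k$, so together they form a weak solution. Their energy inequalities add up to \eqref{energy}.
\end{proof}

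\subsection{Separation from the pure phases}
It remains to prove \eqref{sep}. The argument follows the positivity proofs in \cite{DGG,Gru}; its use for this model was suggested in \cite[Remark 8.3]{BL2}.

Let $\gamma_0<\gamma<\min\{1,\beta-2\}$ and $v=\rho(\phi)^{(\gamma+2)/4}$. By \eqref{reg}, $v\in L^4(0,T;W^{1,4}(\Omega))$. Hence $K(t)=1+\|v(t)\|_{C^{1/2}(\overline\Omega)}$ belongs to $L^4(0,T)$. Moreover $\io v(t)^{-\ell}\le C$, where $\ell=4(\alpha-\gamma)/(\gamma+2)>4$.

Fix $t$ with $K(t)<\infty$ and let $\min v(t)<\sigma\le1$. Then $v(t)\le2\sigma$ within distance $(\sigma/K)^2$ of a minimum point. This region has measure at least $c(\sigma/K)^4$, so $\sigma^{4-\ell}\le CK^4$. Letting $\sigma$ decrease to $\min v(t)$, we obtain
\[
\|1/\rho(\phi(t))\|_{L^\infty(\Omega)}^{2(\beta-2-\gamma)}\le CK(t)^4 .
\]
This proves \eqref{sep} and completes the proof of Theorem \ref{main}.\qed

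\subsection{Optimality of the threshold}
\begin{proof}[Proof of Proposition \ref{sharp}]
The set
\[
\mathcal K=\Big\{\psi\in H^1(\Omega):0\le\psi\le1,\ \io\psi=\tfrac14|\Omega|,\ |\{\psi>0\}|\le\tfrac12|\Omega|\Big\}
\]
is nonempty and weakly sequentially closed, and it contains no constant. Let $\phi_0$ minimize $\|\na\psi\|$ on $\mathcal K$, and let $q_0$, $\uu_0$ and $\CC_0$ vanish. Suppose that a weak solution satisfies \eqref{energy} and \eqref{reg} with some $\gamma\le1$. Then \eqref{reg} holds with $\gamma=1$.

For $g\in C_c^1(0,1)$ the field $(g/m)\na\phi=g(m\rho)^{-1}\na\Theta(\phi)$ is admissible in \eqref{flux}. Since $\ww=\Jh$, we get
\begin{equation}\label{test}
\io\frac gn\,\ww\cdot\na\phi=c_0\io\Delta\phi\,\di(g\na\phi).
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth, zero on $(-\infty,1]$ and one on $[2,\infty)$. For small $r>0$ put $\Phi(s)=\chi(s/r)$ and $g=m\Phi''$. As $\beta\ge\frac32$, we have $|g|\le Cr$ and $|g'|\le C$. By Lemma \ref{chain} and \eqref{test},
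\[
\Big|\io\Phi(\phi(t))-\io\Phi(\phi_0)\Big|\le C\int_0^T\!\!\int_{\{r\le\phi\le2r\}}\big(\rho|D^2\phi|^2+\rho^{-1}|\na\phi|^4\big)\to0\qquad\text{as }r\to0 .
\]
Thus $|\{\phi(t)>0\}|$ is constant in time. The mass is also conserved, so $\phi(t)\in\mathcal K$ and $\|\na\phi(t)\|\ge\|\na\phi_0\|$. Now \eqref{energy} and Gronwall's lemma give first $\hat\CC=0$ and then $\ww=0$.

Next take $g=\rho\,\chi(\rho/r)^2$. Let $f:[0,1]\to[0,1]$ be smooth and nondecreasing, constant near $0$ and near $1$, and equal to the identity on an open interval containing the support of $g$. Then $f(\phi)\in H^2_\nu$ for a.e.\ $t$, and Lemma \ref{ibp} applies to it. Together with \eqref{test} and the convexity of $\Omega$, this yields
\[
-\io g''(\phi)|\na\phi|^4\le0 .
\]
As $r\to0$ we have $g''\to-2$ in $(0,1)$, and $|g''|\le C/\rho$. By dominated convergence $\na\phi(t)=0$ for a.e.\ $t$. This contradicts $\phi(t)\in\mathcal K$.
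\end{proof}

\section{Conclusion}
In two dimensions, global weak solutions of \eqref{model} exist for every $C^1$ bulk modulus and every order $\beta\ge1$ of degeneracy, under a weaker condition on the data than finite entropy. For $\beta<\frac32$ finite energy suffices, also in three dimensions, and this range is optimal in the class \eqref{reg} with $\gamma\le1$.

For a general modulus the $H^2$ estimate of \cite{BL2} is replaced by a weighted one, and some questions remain open. We do not know whether pure phases of positive measure can form from data of finite entropy when $\beta\le\frac43$ and $A(0)\ne0$. The separation \eqref{sep} holds for almost every time, with no bound that is uniform in time. Finally, a hypothesis on $A$, the one in case (c), is still needed in our proof when $d=3$ and $\beta\ge\frac32$, or when $n$ has no finite order.

\end{document}
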